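# Sharp localization and a quantitative local limit theorem for lingering random walks on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen and Goldsheid proved that a non-degenerate recurrent walk in an i.i.d. environment on a strip lies, at time $t$, within $o(\log^2t)$ of a point determined by the environment. We prove that this distance is tight and that its tail has the exact order $K^{-1/2}$. We also prove an annealed local limit theorem with error $O(\log\log t/\log^3t)$, which is optimal in general up to the factor $\log\log t$. This improves the known error $o(\log^{-2}t)$ even for Sinai's nearest-neighbour walk.

## 1. Introduction

### The model

Fix $m,r\ge1$ and let $\mathbb S=\mathbb Z\times\{1,\dots,m\}$. The *layer* of $u=(n,i)$ is $\bar u=n$. We identify an interval of integers with the set of sites in its layers.

The environment is an i.i.d. sequence $(\omega_n)_{n\in\mathbb Z}$ with law $\mathbb P$ and shift $\mathcal T$. The walk $\xi_t=(X_t,Y_t)$ has transition probabilities
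$$p\big((n,i),(n+k,j)\big)=\omega_n(i;k,j),\qquad |k|\le r .$$
The case $r=1$ is the strip model of [BG], and $m=1$ is the walk on $\mathbb Z$ with bounded jumps. We write $P_u$ for the quenched law, and $\mathsf P$ for the annealed law started at a fixed site $u_0=(0,i)$. We assume throughout:

* **(E)** There are $\varepsilon>0$ and $\ell$ such that a.s., whenever $|\bar u-\bar v|\le1$, we have $p^k(u,v)\ge\varepsilon$ for some $1\le k\le\ell$.
* **(R)** The walk is recurrent for almost every environment.

The chain need not be reversible. By ergodicity its period $d$ is deterministic. Let $\mathcal C(u,s)$ be the cyclic class occupied at time $s$ by the walk started at $u$. Let $\pi$ be the invariant measure with $\pi(0,1)=1$, and put
$$V(n)=-\log\pi(n,1),\qquad \sigma^2=\lim_{n\to\infty}n^{-1}\mathbb E\,V(n)^2 .$$
The limit exists by Section 2.

A point $k$ is an *$h$-maximum* of a function $f$ if there are $k^-<k<k^+$ with $f(k)=\max_{[k^-,k^+]}f$ and $f(k^\pm)\le f(k)-h$. An *$h$-minimum* is an $h$-maximum of $-f$. From now on
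$$h=\log t,\qquad \eta=\frac{\log h}{h}.$$
Let $a_t^-\le0<a_t^+$ be consecutive $h$-maxima of $V$. Put $I_t=[a_t^-,a_t^+)$ and $\mu_t=\pi(\,\cdot\mid I_t)$. Let $b_t$ be the leftmost minimizer of $V$ on $I_t$.

The Kesten–Golosov density [Ke, Go2] is
$$\varphi(x)=\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\pi^2|x|/8}.$$

Constants $c,C>0$ depend only on the law of the environment, $t$ is always large, and $\|\cdot\|$ is the $\ell^1$ norm.

### Previous results

*The strip.* Extending Sinai's theorem [Si], Bolthausen and Goldsheid [BG, Theorem 1] proved localization in a window of size $o(\log^2t)$. They assume recurrence, an ellipticity Condition C, and an algebraic condition $\mathcal J_0\not\subset\mathcal J_{al}$. Dolgopyat and Goldsheid [DG1] completed the classification: either this behaviour occurs, or the potential is bounded and the central limit theorem holds. They proved local limit theorems in the diffusive regimes [DG2, DG3]. To my knowledge, in the Sinai regime neither tightness nor a local limit theorem was known for general strips or bounded jumps.

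*Nearest-neighbour walks.* Golosov [Go1] proved, on the half-line, that the distance to the localization point converges in law. The tail exponent $1/2$ for this model appears in the physics literature [ML]. Devulder [De, Theorem 1.1] proved the annealed local limit theorem with error $o(\log^{-2}t)$. He also announces work on rates in the nearest-neighbour localization theorems, which I have not seen.

### New results

**Theorem 1 (sharp localization).** Assume (E), (R) and $\sigma>0$.

(a) $\ \mathbb E\,\big\|p^t(u_0,\cdot)-d\,\mu_t\mathbf 1_{\mathcal C(u_0,t)}\big\|\le C\eta$.

(b) For all $K\ge1$, $\ \mathsf P(|X_t-b_t|\ge K)\le CK^{-1/2}+C\eta$.

(c) For every measurable centring $\tilde b(\omega)$ and all $1\le K\le c\eta^{-2}$, $\ \mathsf P(|X_t-\tilde b|\ge K)\ge cK^{-1/2}$.

**Theorem 2 (local limit theorem with rate).** Under the same assumptions,
$$\sup_{x\in\mathbb Z}\left|\frac1d\sum_{s=t}^{t+d-1}\mathsf P(X_s=x)-\frac{\sigma^2}{\log^2t}\,\varphi\Big(\frac{\sigma^2x}{\log^2t}\Big)\right|\le C\,\frac{\log\log t}{\log^3t}.$$

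**Proposition 3.** Assume (E), (R) and $\sigma=0$. Then for every $\omega_*$ in the support of $\omega_0$ there is a positive vector $\rho$ with
$$\sum_{i,k}\rho_i\,\omega_*(i;k,j)=\rho_j\quad\text{for all }j,\qquad \sum_{i,k,j}\rho_i\,k\,\omega_*(i;k,j)=0 .$$

**Comparison with [BG].** Condition C implies (E), by truncating the series $(I-R)^{-1}=\sum R^k$. For $r=1$, the conclusion of Proposition 3 says $\mathcal J_0\subset\mathcal J_{al}$. So both theorems hold under the hypotheses of [BG, Theorem 1].

Theorem 1(b) replaces the window $o(\log^2t)$ by any window tending to infinity, and (c) shows that no bounded window suffices. Weak convergence of $b_t/\log^2t$ follows from (b) and Theorem 2. For $m=1$, the theorems cover every recurrent walk that is not a martingale and whose steps $\pm1$ have probability at least $\varepsilon$.

**Comparison with [De].** For Sinai's walk $d=2$, and one of the two terms in Theorem 2 vanishes by parity. We recover Devulder's theorem with an explicit error.

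The exponent 3 cannot be improved in general. Take a model with $d=1$ and its lazy version $(\mathrm{Id}+p)/2$. They have the same $\sigma$, and the lazy walk at time $2t$ is the original walk at an independent $\mathrm{Bin}(2t,\frac12)$ time. An error $o(\log^{-3}t)$ at $x=0$ for both would give $\log^{-2}(2t)-\log^{-2}t=o(\log^{-3}t)$, which is false.

I do not prove that $X_t-b_t$ converges in law, or decide whether the factor $\log\log t$ is needed.

**Method.** By stationarity, $n\,\mathsf P(X_t=x)$ is the expectation of a sum of $n$ translated quenched probabilities. For $n\approx h^2$ this sum essentially counts those valleys of a Brownian motion whose slope is longer than $\sigma^2|x|$. No local limit theorem for the potential is needed.

We use several classical ideas: Gordin's martingale approximation [Gor], contraction of positive matrices as in [BG], comparison with the symmetrized chain (see [GL]), and $L^2$ dissipation for non-reversible chains (see [Fi]).

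## 2. The potential

By (E), any two sites in equal or adjacent layers are joined by a path of length at most $\ell$ whose steps have probability at least $c$. Invariance of $\pi$ and (E) give
$$p^s(u,v)\le\frac{\pi(v)}{\pi(u)},\qquad c\le\pi(u)e^{V(\bar u)}\le C,\qquad |V(n+1)-V(n)|\le C. \tag{2.1}$$
Let $G_\Gamma$ be the Green function of the walk killed on leaving $\Gamma\subset\mathbb S$.

**Lemma 4.** If $u,v\in\Gamma$ and $(k,1)\notin\Gamma$, then
$$G_\Gamma(u,v)\le\min\Big\{G_\Gamma(v,v),\ \frac{\pi(v)}{\pi(u)}G_\Gamma(u,u)\Big\},\qquad G_\Gamma(u,u)\le C\sum_{j\text{ between }\bar u\text{ and }k}e^{V(j)-V(\bar u)}.$$

*Proof.* The bound $G_\Gamma(u,v)\le G_\Gamma(v,v)$ is the strong Markov property. Applied to the time-reversed chain, it gives the second term of the minimum.

For the last bound we may assume $\Gamma$ finite, by monotone convergence. Put $g=G_\Gamma(\cdot,u)$. Invariance of $\pi$ gives
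$$\tfrac12\sum_{x,y}\pi(x)p(x,y)(g(x)-g(y))^2=\sum_x\pi(x)g(x)(g-pg)(x)=\pi(u)g(u).$$
Join $u$ to $(k,1)$ by a self-avoiding path with steps of probability at least $c$, staying within bounded distance of the layers between $\bar u$ and $k$. Since $g(k,1)=0$, Cauchy–Schwarz along this path gives $g(u)^2\le C\pi(u)g(u)\sum_je^{V(j)}$. ∎

Put $f=V(1)$, so that $V(n+1)-V(n)=f\circ\mathcal T^n$. Then $\mathbb Ef=0$. Otherwise $\sum e^{V(j)}$ would converge in one direction by the ergodic theorem, and Lemma 4 would contradict (R).

Call a bounded random variable *quasi-local* if, for some $\theta<1$ and every $n$, it is a.s. within $C\theta^n$ of a function of $(\omega_k)_{|k|\le n}$.

**Lemma 5.** The variable $f$ is quasi-local.

*Proof.* Cut $\mathbb S$ into consecutive blocks $\Pi_k$ of $r\ell+2$ layers, with layers $0,1$ in $\Pi_0$. Let $\tau_k$ be the hitting time of $\Pi_k$. The walk cannot skip a block. It can move between any two sites of $\Pi_k$, inside $\Pi_{k-1}\cup\Pi_k\cup\Pi_{k+1}$, with probability at least $c$.

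For $v\in\Pi_0$ put $\psi_v(x)=P_x(\tau_0<\tau_n,\ \xi_{\tau_0}=v)$ and $\psi=\sum_v\psi_v$. For $2\le k\le n-2$, $x\in\Pi_k$ and $y\in\Pi_{k-2}$, put
$$Q(x,y)=P_x(\tau_{k-2}<\tau_n,\ \xi_{\tau_{k-2}}=y).$$
Then $\psi(x)>0$, and $Q(x,y)\ge cQ(x',y)$ for $x,x'\in\Pi_k$. So the stochastic matrix $Q(x,y)\psi(y)/\psi(x)$ has rows comparable within a factor $c^2$. It therefore contracts oscillations by the factor $1-c^2$. It maps $\psi_v/\psi$ on $\Pi_{k-2}$ to $\psi_v/\psi$ on $\Pi_k$.

Iterate up to the largest even $k\le n-2$ and use the Markov property. We obtain a number $\hat\psi_v$, determined by the environment in $\Pi_0,\dots,\Pi_n$, such that $|\psi_v-\hat\psi_v\psi|\le C\theta^n\psi$ on $\Pi_{n-1}$.

For $u\in\Pi_1$, decomposing at the last visit to $\Pi_n$ before $\tau_0$ gives
$$P_u(\xi_{\tau_0}=v)=\psi_v(u)+\sum_{x\in\Pi_{n-1}}e(x)\psi_v(x),$$
with weights $e(x)\ge0$ independent of $v$. By recurrence, $\sum_xe(x)\psi(x)=1-\psi(u)$. So this probability is within $C\theta^n$ of $\psi_v(u)+(1-\psi(u))\hat\psi_v$, and is quasi-local. The same holds for $u\in\Pi_{-1}$.

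Hence the chain observed at its visits to $\Pi_0$ has quasi-local transition probabilities. Its invariant measure is $\pi|_{\Pi_0}$, and any two of its states are joined by steps of probability at least $c$. By the Markov chain tree theorem, $e^f$ is a ratio of two polynomials in these probabilities, both bounded below. The lemma follows. ∎

Let $\mathcal F_n=\sigma(\omega_k:k\le n)$.

**Lemma 6.** If $g$ is centred and quasi-local, there are stationary $(\mathcal F_n)$-martingale differences $D_n$, with $D_0$ quasi-local, such that $\big|\sum_{k=a}^{b}(g\circ\mathcal T^k-D_k)\big|\le C$ for all $a\le b$.

*Proof.* Put $\Delta_{k,n}=\mathbb E[g\circ\mathcal T^k|\mathcal F_n]-\mathbb E[g\circ\mathcal T^k|\mathcal F_{n-1}]$. Independence gives $|\Delta_{k,n}|\le C\theta^{|k-n|}$ and $g\circ\mathcal T^k=\sum_n\Delta_{k,n}$. Take $D_n=\sum_k\Delta_{k,n}$. The bound follows by summing geometric series. Conditional expectation given a set of coordinates preserves local approximations, so $D_0$ is quasi-local. ∎

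From now on $D_n$ is the sequence associated with $f$. In particular $\sigma^2=\mathbb ED_0^2$. Applying the lemma to $D_0^2-\sigma^2$ shows:

(2.2) The partial sums of $D_k^2-\sigma^2$, and hence those of $\mathbb E[D_k^2|\mathcal F_{k-1}]-\sigma^2$, are within $C$ of a martingale with bounded increments.

Put $M_n^+=\sum_{k=1}^n\mathbb E[D_k|\omega_1,\dots,\omega_k]$. This is a martingale for $\mathcal H_n^+=\sigma(\omega_1,\dots,\omega_n)$, and its $k$-th increment is exponentially close to $D_k$. The reflected construction gives a martingale $M^-$ for $\mathcal H^-_n=\sigma(\omega_{-1},\dots,\omega_{-n})$.

Thus $M^+$ and $M^-$ are **independent**. For a large constant $C_0\ge1$, their increments are bounded by $C_0$ and $|M_n^\pm-V(\pm n)|\le C_0$. By (2.2) and optional stopping, for either sign and bounded stopping times $S\le S'$,
$$\big|\mathbb E[(M_{S'}-M_S)^2-\sigma^2(S'-S)\mid\mathcal H_S]\big|\le C. \tag{2.3}$$
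If $\sigma>0$, these martingales leave every bounded interval, so they oscillate between $\pm\infty$. Hence $I_t$ is well defined.

*Proof of Proposition 3.* If $\sigma=0$, then $D_n\equiv0$, so $c\le\pi\le C$. The quantity $\pi(u)p(u,v)$ is the mean number of steps $u\to v$ in an excursion from $(0,1)$. So the net flux of $\pi$ across every cut between two layers is zero.

Almost surely there are stretches of $n$ layers on which the environment is within $1/n$ of $\omega_*$. Average the invariance equations and the zero-flux identities over such a stretch. Any limit point $\rho$ of the averages of $\pi(k,\cdot)$, as $n\to\infty$, has the stated properties. ∎

Assume $\sigma>0$ for the rest of the paper.

## 3. The walk in a valley

Since $d\le\ell$, every cyclic class meets any $C_1=2r\ell+1$ consecutive layers.

**Lemma 7.** There is $1\le q\le C\log h$ such that, with probability at least $1-h^{-10}$,
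$$p^q(u,v)\ge h^{-C}\quad\text{for all }u,v\in[-h^3,h^3]\text{ in the same class with }|\bar u-\bar v|\le C_1. \tag{3.1}$$

*Proof.* Call $k$ *marked* if both $p^{j_0d}$ and $p^{(j_0+1)d}$ have diagonal entry at least $\varepsilon_1$ at $(k,1)$. For suitable $j_0$ and $\varepsilon_1>0$ this event has positive probability, and it depends on boundedly many layers. So, with the required probability, every layer of $[-h^3,h^3]$ is within $C\log h$ of a marked one.

At a marked site, the return probability at time $jd$ is at least $\varepsilon_1^j$ for all $j\ge j_0^2$. Go from $u$ to a nearby marked site, make loops there, and go to $v$. The two connecting paths have total length $O(\log h)$, divisible by $d$. Take $q=d\lceil C'\log h\rceil$ with $C'$ large. ∎

Put $\delta=A\log h$, where $A$ is fixed in the next proof. Integers $a^-<b<a^+$ in $[-h^3,h^3]$ form a *deep valley* if:

* **(V1)** $V\ge V(b)-C_0$ on $[a^-,a^+]$.
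* **(V2)** $V(a^\pm)\ge V(b)+h+\delta-C_0$.
* **(V3)** $V(j)-V(k)\le h-\delta+C_0$ whenever $k\in[a^-,a^+]$ and $j$ lies between $k$ and $b$.

Write $I=[a^-,a^+)$, $o=(b,1)$, $\mu=\pi(\cdot|I)$ and $\mu_{y,s}=d\,\mu\mathbf 1_{\mathcal C(y,s)}$.

A site $y$ with $\bar y$ between $b$ and $a^\pm$ is *captured* by the valley if $V\le V(a^\pm)-\delta+C_0$ between $\bar y$ and $b$, with the same choice of sign. The valley is *regular* if it is flanked by deep valleys $(\cdot,b^-,a^-)$ and $(a^+,b^+,\cdot)$.

**Proposition 8.** Assume (3.1), consider a regular valley, and let $t\le s<t+d$. For every $y\in\mathbb S$ there is $\chi(y)\in[0,1]$, independent of $s$, such that
$$\|\mathbf 1_I\,p^s(y,\cdot)-\chi(y)\mu_{y,s}\|\le h^{-10}.$$
If $y$ is captured by the valley, then $\chi(y)=1$ and the factor $\mathbf 1_I$ may be dropped. If $y$ is captured by a flanking valley, or $\bar y\notin[b^-,b^+]$, then $\chi(y)=0$.

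*Proof.* Call a quantity *small* if it is at most $h^Ce^{-\delta/2}$, with $C$ independent of $A$. Steps 1 and 2 apply to any deep valley.

*Step 1: no escape.* Start within $r$ layers of $b$. By (2.1) and (V2), the probability of coming within $r$ layers of $a^-$ or $a^+$ by time $2t$ is at most $Cte^{-h-\delta}=Ce^{-\delta}$.

*Step 2: equilibration.* We show that $\|p^s(o,\cdot)-\mu_{o,s}\|$ is small for $t/2\le s\le2t$.

Put $g_s=p^s(o,\cdot)/\pi$, and let $p_*(v,u)=\pi(u)p^q(u,v)/\pi(v)$ be the reversed $q$-step kernel. Then $g_{s+q}=p_*g_s$, so
$$\sum\pi g_s^2-\sum\pi g_{s+q}^2=\sum_v\pi(v)\operatorname{Var}_{p_*(v,\cdot)}(g_s).$$
Since $\sum\pi g_0^2=1/\pi(o)$, this difference is at most $Cq/(t\pi(o))$ for some $s=s_0\le t/2$. The term indexed by $v$ is at least
$$\pi(u)\,p^q(u,v)\,p^q(v,v)\,(g_s(u)-g_s(v))^2$$
for every $u$. So for $u,v$ as in (3.1),
$$|g_{s_0}(u)-g_{s_0}(v)|\le h^Ct^{-1/2}e^{(V(\bar u)+V(b))/2}.$$

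Let $\gamma$ be the value of $g_{s_0}$ at a site of $\mathcal C(o,s_0)$ within $C_1$ layers of $b$. By (2.1), $\gamma\le1/\pi(o)$. Chain the last estimate from any $z\in I\cap\mathcal C(o,s_0)$ to that site. By (V1) and (V3),
$$\pi(z)|g_{s_0}(z)-\gamma|\le h^Ct^{-1/2}e^{(V(b)-V(\bar z))/2}\max_{j\text{ between }\bar z,\,b}e^{(V(j)-V(\bar z))/2}\le h^Ce^{-\delta/2}.$$
Let $\nu_s$ be the restriction of $\pi$ to $I\cap\mathcal C(o,s)$. With Step 1, we conclude that $\|p^{s_0}(o,\cdot)-\gamma\nu_{s_0}\|$ is small.

The kernel $p$ maps $\pi\mathbf 1_{\mathcal C(o,s)}$ to $\pi\mathbf 1_{\mathcal C(o,s+1)}$. Hence
$$\gamma\|\nu_sp-\nu_{s+1}\|\le C\gamma\big(e^{-V(a^-)}+e^{-V(a^+)}\big)\le Ce^{-\delta}/t .$$
So $\|p^s(o,\cdot)-\gamma\nu_s\|$ is small for all $s_0\le s\le2t$. Adding the total masses over $d$ consecutive times shows that $|\gamma\pi(I)-d|$ is small. This completes Step 2.

*Step 3: descent.* If $\bar y\notin[b^-,b^+]$, the walk must pass within $r$ layers of $b^-$ or $b^+$ before reaching $I$. Step 1 for the flanking valley then applies.

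By symmetry it remains to treat $b^-\le\bar y\le b$. Let $o^-=(b^-,1)$, and let $\Gamma$ be the union of the two valleys with $o^-$ and $o$ removed. By Lemma 4 and (V3), the mean exit time from $\Gamma$ is at most $\sum_vG_\Gamma(v,v)\le h^Ce^{h-\delta}$. By Markov's inequality and Step 1, outside an event of small probability the walk leaves $\Gamma$ by time $t/2$, and does so at $o^-$ or $o$.

Step 2 and the strong Markov property now give the estimate, with $\chi(y)$ the probability of leaving at $o$.

If $y$ is captured by either valley, the second and third bounds of Lemma 4 give $G_\Gamma(y,v)\le h^Ce^{-\delta}$ for $|\bar v-a^-|\le r$. So the walk leaves $\Gamma$ at the bottom of that valley, outside an event of small probability. We may then replace $\chi(y)$ by $1$ or $0$.

Finally, fix $A$ so large that all the small quantities, and also $h^4e^{-\delta}$, are at most $h^{-10}$. ∎

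From now on constants may depend on $A$. The next bound handles environments whose valleys are not regular.

**Lemma 9.** Suppose $a^-<b<a^+$ in $[-h^3,h^3]$ satisfy (V3) with $h/10$ in place of $h-\delta$. Then $\sum_{z\in I}\sup_{y\in\mathbb S}p^s(y,z)\le C$ for all $s\ge t$.

*Proof.* Let $\Delta=\ell!$. By (E), $p^\Delta=c\,\mathrm{Id}+(1-c)\tilde p$ with $\tilde p$ stochastic and $0<c<1$. Thus $p^{k\Delta}$ is a binomial mixture of powers of $\tilde p$. Binomial laws with $k$ and $k+1$ trials are at $\ell^1$ distance $O(k^{-1/2})$. Hence $\|p^s(y,\cdot)-p^{s+\Delta}(y,\cdot)\|\le Ct^{-1/2}$ for $s\ge t$.

With $n=\lfloor t^{1/4}\rfloor$ it follows that
$$p^s(y,z)\le\frac1n\sum_{j<n\Delta}p^{s+j}(y,z)+Ct^{-1/4}\le\frac1n\Big(G_{\mathbb S\setminus\{o\}}(z,z)+\sum_{j<n\Delta}p^j(o,z)\Big)+Ct^{-1/4}.$$
Here we split the visits to $z$ at the first visit to $o$ from time $s$ on. By Lemma 4, the Green function is at most $Ch^3t^{1/10}$. Summing over $z\in I$ gives at most $\Delta+o(1)$. ∎

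## 4. Brownian valleys

Let $B$ be a two-sided Brownian motion. We use the following theorem of Neveu and Pitman [NP]; see also [BF, Section 2].

> The $h$-extrema of $B$ alternate and form a stationary renewal process. Under the Palm law $P^0$ of an $h$-minimum, the *slopes* (the paths between consecutive $h$-extrema) are independent and, up to sign, identically distributed. The length $\lambda$ of a slope satisfies $E^0e^{-s\lambda}=1/\cosh(h\sqrt{2s})$. An upward slope is a three-dimensional Bessel process until it reaches $h$, followed by an independent piece.

So $\lambda$ has the law of the Brownian exit time from $[-h,h]$. It has mean $h^2$ and density at most $Ch^{-2}$, and $P^0(\lambda>s)=2\varphi(s/h^2)$ for $s\ge0$. By the symmetries of $B$, a slope has the same law seen from either end. Campbell's formula for the $h$-minima $\beta$ reads
$$E\sum_\beta F(\beta,\text{slopes seen from }\beta)=\frac1{2h^2}\int E^0F(s,\cdot)\,ds. \tag{4.1}$$

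View a slope from an endpoint $e$ as the path $S(s)=|B(e\pm s)-B(e)|$. Let $\zeta_y$ be its hitting time of $y$. The *width* of the slope at $e$ is $\sup\{s\le\zeta_h:S(s)\le\delta\}$.

For an $h$-minimum $\beta$, let $\alpha^\pm=\beta\pm\lambda^\pm$ be the adjacent $h$-maxima. Define $W$ as $w$ plus the six widths at $\alpha^-,\beta,\alpha^+$. Here $w=Ch\log h$ is the deterministic margin in (4.3) below.

**Lemma 10.** $E^0W\le C\eta h^2$, and $\sup_sP^0(|\lambda^\pm-s|\le2W)\le C\eta$.

*Proof.* From $y$, the Bessel process visits $[0,\delta]$ with probability at most $\delta/y$. Its drift is $1/S$. So the mean of a width is at most
$$\delta\,E\int_0^{\zeta_h}\frac{ds}{S(s)}=\delta h.$$
This proves the first claim.

For the second, it suffices to bound $P^0(|\lambda-s|\le14W')$ for each of the seven summands $W'$ of $W$. If $W'$ is independent of $\lambda$, the density bound gives $CE^0W'/h^2\le C\eta$.

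Otherwise $W'$ is a width of the slope whose length is $\lambda$. Define $W''\le W'$ in the same way, with $\zeta_{h/2}$ in place of $\zeta_h$. Then $P^0(W''\ne W')\le2\delta/h$. The variable $\zeta_h-\zeta_{h/2}$ is independent of the pair $\big(W'',\ \lambda-(\zeta_h-\zeta_{h/2})\big)$. Its Laplace transform is $1/\cosh(\frac h2\sqrt{2s})$, so its density is at most $Ch^{-2}$. Conditioning on the pair gives the bound $C\eta$. ∎

For $\rho>0$, let $J_\rho$ be the smallest closed interval containing $[-2\sigma^2\rho^2,2\sigma^2\rho^2]$ and four $\rho$-extrema on each side of it. Let $\mathcal N_\rho$ be the number of $\rho/10$-extrema in $J_\rho$. Let $\mathcal B_\rho$ be the event that two of them have a height difference within $\rho\delta/h$ of $\rho$.

**Lemma 11.** $E\mathcal N_h^2\le C$, and $P(\mathcal B_h)\le E[\mathcal N_h;\mathcal B_h]\le C\eta$.

*Proof.* By scaling, the law of $(\mathcal N_\rho,\mathbf 1_{\mathcal B_\rho})$ does not depend on $\rho$. Let $\mathcal N_*$ be the number of $1/10$-extrema in $J_2$. It has all moments, since $|J_2|$ has exponential tails and renewal counts in unit intervals have all moments.

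For $\rho\in[1,2]$, the extrema counted by $\mathcal N_\rho$ are among those counted by $\mathcal N_*$. Each pair of them can cause $\mathcal B_\rho$ only for $\rho$ in an interval of length $4\delta/h$. Hence
$$E[\mathcal N_h;\mathcal B_h]=E\int_1^2\mathcal N_\rho\mathbf 1_{\mathcal B_\rho}\,d\rho\le\frac{4\delta}h\,E\mathcal N_*^3. \qquad∎$$

A *reversal* in a slope is a movement against its direction. The endpoints of a largest reversal, of size $g$, are $g$-extrema, and in particular $g\le h$. Therefore:

(4.2) Off $\mathcal B_h$, each $h$-slope in $J_h$ has height greater than $h+\delta$ and all its reversals are smaller than $h-\delta$. In particular, beyond its width at an endpoint, it stays more than $\delta$ away from the value at that endpoint.

### The coupling

Choose $N=\lceil Ch^2\log h\rceil$ so that $J_h\subset[-\sigma^2N/2,\sigma^2N/2]$ with probability at least $1-h^{-10}$.

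Take $(\omega_k)_{k\le-N}$ independent of $B$, and put $T_{-N}=-\sigma^2N$. Given the construction up to $k$, use Skorokhod's embedding to realize the conditional law of $D_{k+1}$ given $\mathcal F_k$ as $B(T_{k+1})-B(T_k)$. Here $T_{k+1}$ is the exit time from a randomized interval of bounded length. Then sample $\omega_{k+1}$ from its conditional law given $\mathcal F_k$ and $D_{k+1}$. The resulting environment has law $\mathbb P$.

The increments $T_{k+1}-T_k$ have conditional mean $\mathbb E[D_{k+1}^2|\mathcal F_k]$ and a uniformly bounded conditional exponential moment. By (2.2) and Bernstein's inequality for martingales,
$$\max_{|k|\le N}|T_k-\sigma^2k|\le C\sqrt{N\log N}$$
with probability at least $1-h^{-10}$. Only increments of $B$ matter, so we may add a random constant to it. With $C_0$ chosen large enough and $w=Ch\log h$, on this event
$$|B(s)-V(k)|\le C_0/2,\qquad|s-\sigma^2k|\le w\qquad\text{for }s\in[T_k,T_{k+1}],\ |k|<N. \tag{4.3}$$

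Let $\mathcal G$ be the event that (3.1), (4.3) and the above inclusion for $J_h$ all hold. Then $\mathbb P(\mathcal G^c)\le3h^{-10}$.

Write $\langle s\rangle=k$ if $T_k\le s<T_{k+1}$. For $\langle s\rangle\le k\le\langle s'\rangle$, the time $\max(s,T_k)$ lies in $[s,s']\cap[T_k,T_{k+1}]$ and is nondecreasing in $k$. So on $\mathcal G$, bounds on increments of $B$ in $J_h$ transfer to $V$ with error $C_0$.

Call a Brownian valley $[\alpha^-,\alpha^+]$ *central* if it meets $[-2\sigma^2h^2,2\sigma^2h^2]$. It then lies in $J_h$ together with both neighbours. By (4.2), on $\mathcal G\setminus\mathcal B_h$ the triple $(\langle\alpha^-\rangle,\langle\beta\rangle,\langle\alpha^+\rangle)$ is a regular valley. Moreover, (4.2), (4.3) and Proposition 8 give
$$\begin{aligned}
&y\text{ is captured and }\chi(y)=1&&\text{if }\alpha^-+W<\sigma^2\bar y<\alpha^+-W,\\
&\chi(y)=0&&\text{if }\sigma^2\bar y\notin[\alpha^--W,\ \alpha^++W],\\
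&\mu\{z:|\sigma^2\bar z-\beta|>W\}\le Ch^3e^{-\delta}\le h^{-10}.
\end{aligned} \tag{4.4}$$

## 5. Proof of Theorem 2

Let $x\ge0$; for $x<0$, exchange left and right. Put $n=\lfloor h^2\rfloor$ and $\bar p=\frac1d\sum_{s=t}^{t+d-1}p^s$. Define
$$\Sigma=\sum_{z:\ 0\le\bar z<n}\bar p\big((\bar z-x,i),z\big),\qquad \Sigma'=\#\{\beta\in[0,\sigma^2n):\lambda^->\sigma^2x\}.$$
By stationarity of the environment and by (4.1),
$$\mathbb E\Sigma=\frac nd\sum_{s=t}^{t+d-1}\mathsf P(X_s=x),\qquad \mathbb E\Sigma'=n\,\frac{\sigma^2}{h^2}\,\varphi\Big(\frac{\sigma^2x}{h^2}\Big).$$
It therefore suffices to prove $\mathbb E|\Sigma-\Sigma'|\le C\eta$, uniformly in $x$. Note that $\Sigma\le n$ and $\Sigma'\le\mathcal N_h$.

**On $\mathcal G^c$.** By Cauchy–Schwarz and Lemma 11, the contribution is $O(h^{-5})$.

**On $\mathcal G\cap\mathcal B_h$.** The lattice images of the $h/10$-valleys in $J_h$ cover $[0,n)$. Lemma 9 applies to each of them, so $\Sigma\le C\mathcal N_h$. By Lemma 11, the contribution is $O(\eta)$.

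**On $\mathcal G\setminus\mathcal B_h$.** The lattice images $I$ of the central valleys are disjoint and cover $[0,n)$. The average of $\mu_{y,s}$ over a period is $\mu$. So by Proposition 8, each such valley contributes to $\Sigma$ the amount
$$\sum_{z\in I,\ 0\le\bar z<n}\chi(\bar z-x,i)\,\mu(z)+O(h^{-8}). \tag{5.1}$$
The sum in (5.1) lies in $[0,1]$. Call $\beta$ *exceptional* if one of the following holds:

* $\beta$ is within $W$ of $0$ or of $\sigma^2n$;
* $\beta\in[0,\sigma^2n)$, and either $|\lambda^--\sigma^2x|\le2W$ or $\lambda^+\le2W$.

Suppose $\beta$ is not exceptional. By (4.4), we may restrict (5.1) to sites with $|\sigma^2\bar z-\beta|\le W$. All of these lie in $[0,n)$ if $\beta\in[0,\sigma^2n)$, and none does otherwise. In the first case, (4.4) gives $\chi(\bar z-x,i)=\mathbf 1\{\lambda^->\sigma^2x\}$ for all of them. Thus (5.1) equals the contribution of $\beta$ to $\Sigma'$, up to $O(h^{-8})$.

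Consequently $|\Sigma-\Sigma'|\le\#\{\text{exceptional }\beta\}+Ch^{-8}\mathcal N_h$ on this event. By (4.1) and Lemma 10, the mean number of exceptional minima is at most
$$\frac1{2h^2}\big(4E^0W+C\sigma^2n\eta\big)\le C\eta. \qquad∎$$

## 6. Proof of Theorem 1

### Part (a)

Let $\mathcal G'$ be the part of $\mathcal G\setminus\mathcal B_h$ on which the Brownian valley containing $0$ satisfies $\alpha^-+W<0<\alpha^+-W$. By (4.1) and Lemmas 10 and 11, $\mathbb P(\mathcal G')\ge1-C\eta$.

On $\mathcal G'$, the site $u_0$ is captured by a regular valley $(a^-,b,a^+)$. So $\|p^t(u_0,\cdot)-\mu_{u_0,t}\|\le h^{-10}$. It remains to compare $I$ with $I_t$.

By (V2), a maximizer of $V$ on $[b^-,b]$ is an $h$-maximum. Let $k$ be any $h$-maximum in $[b^-,b]$. By (V3), between $k$ and $a^-$ the potential never falls more than $h-\delta+C_0<h$ below $V(k)$. Hence $V(k)\ge V(a^-)$. By (V2), it follows that $V\ge V(b)+2\delta-2C_0$ between $k$ and $a^-$. The same holds on $[b,b^+]$ with $a^+$.

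Since $u_0$ is captured, there is therefore no $h$-maximum between $0$ and $b$. Thus $a_t^-\in[b^-,b]$, $a_t^+\in[b,b^+]$, and $V\ge V(b)+\delta$ on the symmetric difference of $I$ and $I_t$. So $\|\mu-\mu_t\|\le h^{-10}$, which proves (a).

This also shows that, on $\mathcal G'$, the point $b_t$ minimizes $V$ on $[a^-,a^+]$. Hence (V1) and (V2) hold with $b_t$ in place of $b$. So does (V3). Indeed, a point $j$ between $k$ and $b_t$ lies either between $k$ and $b$, or between $b_t$ and $b$. In the second case use $V(j)-V(k)\le V(j)-V(b_t)$.

### A killed martingale

Put $\kappa=C_0+1$, and let $H=\kappa+M$ with $M=M^+$ or $M^-$. For a level $L\ge1$, define
$$\tau=\min\{j:H_j\notin(0,L)\},\qquad U=\{H_\tau\ge L\},\qquad Z_K=\sum_{K\le j<\tau}e^{-H_j}.$$

**Lemma 12.** For a stopping time $j$, on $\{j<\tau\}$ and with $y=H_j$:

1. $y/(L+C_0)\le\mathbb P(U|\mathcal H_j)\le(y+C_0)/L$.
2. $\mathbb E[\tau-j|\mathcal H_j]\le C(1+y)L$.
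3. $\mathbb P(\tau>j+K|\mathcal H_j)\le C(1+y)K^{-1/2}$ for $K\ge1$.
4. $\mathbb E\big[\sum_{j\le k<\tau}(1+H_k)e^{-H_k}\,\big|\,\mathcal H_j\big]\le C$.

*Proof.* Item 1 is optional stopping. Item 2 follows from (2.3), because item 1 gives $\mathbb E[H_\tau^2|\mathcal H_j]\le C(1+y)L$. Both arguments apply to the first exit after $j$ from any interval $(0,L')$ containing $y$, with $L'\ge1$.

Item 3 is trivial if $y\ge\sqrt K$. Otherwise take $L'=\sqrt K$ and use Markov's inequality.

For item 4, start from a point of $(0,k]$, with $k\ge1$. The exit from $(0,2(k+C_0))$ takes mean time at most $Ck^2$, and occurs at the bottom with probability at least $1/2$. So the mean time spent in $(0,k]$ before $\tau$ is at most $Ck^2$. Sum this against $(1+k)e^{1-k}$. ∎

Items 1, 3 and 4 give
$$\mathbb P(U)\le C/L,\qquad\mathbb E[Z_K;U]\le C(1+K)^{-1/2}/L. \tag{6.1}$$

### Part (b)

Take $L=h$. Let $\Lambda$ be the first $j>\tau$ with $H_j\le\max_{\tau\le k\le j}H_k-2h$. Each successive displacement of size $2h$ takes mean time at most $Ch^2$, by (2.3), and is downward with probability at least $1/3$. Hence $\mathbb E[\Lambda-\tau|\mathcal H_\tau]\le Ch^2$.

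By items 1 and 2, on $\{j<\tau\}$,
$$\mathbb E[\Lambda\mathbf 1_U|\mathcal H_j]\le C(1+H_j)(h+j/h).$$
Taking $j=0$, and then summing over $j$ with item 4, we obtain
$$\mathbb E[\Lambda;U]\le Ch,\qquad \mathbb E[Z_K\Lambda;U]\le Ch\,\mathbb P(\tau>K)+\frac Ch\sum_{k\ge1}\mathbb P(\tau>k)\le ChK^{-1/2}+C. \tag{6.2}$$

Suppose that $\mathcal G'$ holds and $b_t=k$. Evaluate the above variables, for both signs, in the environment $\mathcal T^k\omega$. Then:

* By minimality of $V(k)$ and (V2), $U^+\cap U^-$ occurs, and $k\pm\tau^\pm\in[a^-,a^+]$.
* By (V3), $V\ge V(k)+\delta-C$ on $I\setminus(k-\tau^-,k+\tau^+)$. Hence $\mu\{|\bar z-k|\ge K\}\le C(Z_K^++Z_K^-)+h^{-10}$.
* By (V3), $k-\Lambda^-<a^-\le0\le a^+<k+\Lambda^+$. Hence $-\Lambda^+<k<\Lambda^-$.

Sum over $k$ and use shift invariance:
$$\mathbb E\big[\mu\{|\bar z-b_t|\ge K\};\mathcal G'\big]\le h^{-10}+C\,\mathbb E\big[(Z_K^++Z_K^-)(\Lambda^++\Lambda^-);U^+\cap U^-\big].$$
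The two signs are independent. By (6.1) and (6.2), the right side is at most $CK^{-1/2}+C/h$. Since $\|p^t(u_0,\cdot)-\mu_{u_0,t}\|\le h^{-10}$ on $\mathcal G'$ and $\mu_{u_0,t}\le d\mu$, this proves (b).

### Part (c)

We construct valleys with two distant bottoms, each carrying mass at least $c$. Take $L=2h$ and $K'=\lceil2K\rceil+2C_1$, so that $K'=o(h^2)$. For a small constant $c_1$, define
$$F^-=U^-\cap\{H_j^-<h/2\text{ for all }j\le c_1h^2\},$$
$$F^+=U^+\cap\Big\{\exists j\in[K',\tau^+):\ H_j^+\le\kappa\text{ and }\max_{k\le j}H_k^+<h/2\Big\}.$$

*We have $\mathbb P(F^-)\ge c/h$.* The martingale reaches $h/4$ before $\tau$ with probability at least $c/h$. From there, $U$ has conditional probability at least $1/9$. By Doob's inequality, a displacement of $h/5$ within $c_1h^2$ steps has probability at most $25C_0^2c_1\le1/18$.

*We have $\mathbb P(F^+)\ge cK^{-1/2}/h$.* Put $y_1=8C_0\sqrt{K'}=o(h)$. The following successive events imply $F^+$. Their conditional probabilities are bounded by optional stopping and Doob's inequality.

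1. $H$ reaches $y_1$ before $\tau$: probability at least $cK^{-1/2}$.
2. It moves by less than $y_1/2$ during the next $K'$ steps: at least $1/2$.
3. It then enters $(1,\kappa]$ before reaching $h/2$: at least $1/2$.
4. $U$ occurs: at least $c/h$.

Next we bound $Z_0$ on these events. By (6.1), $\mathbb E[Z_0^-;F^-]\le C/h$. Also $\mathbb E[Z_0^+;F^+]\le CK^{-1/2}/h$. For the terms $j\ge K'/2$, this is (6.1). For $j<K'/2$, items 1 and 3 of Lemma 12 give
$$\mathbb P(F^+|\mathcal H_j)\le C(1+H_j)K^{-1/2}/h\quad\text{on }\{j<\tau\},$$
and item 4 applies.

By Markov's inequality, for a large constant $C_2$ the events $E^\pm=F^\pm\cap\{Z_0^\pm\le C_2\}$ have at least half the probability of $F^\pm$. Let $E_k=\{\mathcal T^k\omega\in E^+\cap E^-\}$ for $0\le k\le c_1h^2$. By independence of the two signs,
$$\sum_k\mathbb P(E_k)\ge cK^{-1/2}. \tag{6.3}$$

On $E_k$ there is $k'\ge k+K'$ with $V(k')\le V(k)+C$ and $V\le V(k)+h/2+C$ on $[0,k']$. The interval $[0,k']$ lies inside $J=(k-\tau^-,k+\tau^+)$. On $J$ we have $V\ge V(k)-C$, and at its ends $V\ge V(k)+2h-C$. So $[0,k']$ contains no $h$-maximum, and $[0,k']\subset I_t$.

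Moreover $V\ge V(k)+h-C$ on $I_t\setminus J$. Otherwise, a maximizer of $V$ between $k$ and the offending point would be an $h$-maximum strictly between $a_t^-$ and $a_t^+$. Therefore, on $E_k$,
$$\sum_{j\in I_t,\ |j|\le h^3}e^{-V(j)}\le Ce^{-V(k)}. \tag{6.4}$$
At most $C$ points $k\in I_t\cap[0,h^3]$ can satisfy (6.4). So (6.3) gives $\mathbb P(\bigcup_kE_k)\ge cK^{-1/2}$.

On $E_k\cap\mathcal G'$ we have $I_t\subset[-h^3,h^3]$. By (6.4) and (2.1), every site in the layers $[k,k+C_1]$ and $[k'-C_1,k']$ has $\mu_t$-mass at least $c$. Each of these two sets contains a site of $\mathcal C(u_0,t)$. By the proof of (a), both sites have quenched probability at least $c$ at time $t$.

Their layers are at least $2K$ apart, so one of them is at distance at least $K$ from $\tilde b(\omega)$. Thus
$$\mathsf P(|X_t-\tilde b|\ge K)\ge c\,(cK^{-1/2}-C\eta).$$
This proves (c) when $K$ is at most a sufficiently small multiple of $\eta^{-2}$. ∎
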